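\documentclass[aip,graphicx]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Euler observers in geometrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Garat showed that Euler observers in a non-null Einstein-Maxwell geometry carry a tetrad in which the stress-energy tensor has a single off-diagonal component. We determine how small this component can be made. The infimum of its peak value over all time functions equals an explicit maximin over closed curves. The equality holds on any region without principal null lines, and it has unconditional versions for compact regions and compact Cauchy slabs. On small balls we compute the optimum from the gradient of the complexion. For the Kerr-Newman exterior we find it exactly, and prove that the Boyer-Lindquist foliation attains it. Finally, on every globally hyperbolic spacetime the component can be removed outside a set of arbitrarily small volume, by a Cauchy foliation of class $C^{1,\beta}$ for all $\beta<1$. This fails for $\beta=1$.
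\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

A non-null electromagnetic field selects two orthogonal planes at every event. Following Misner and Wheeler \cite{MW}, write $f=\xi\cos\alpha+\ast\xi\sin\alpha$, where $\xi$ is the extremal field and $\alpha$ is the complexion. Put $Q=\xi_{\rho\sigma}\xi^{\rho\sigma}<0$ and $\mu=-Q/2$. Let $(U,V,Z,W)$ be a local orthonormal tetrad of the kind introduced by Garat \cite{A}, with dual coframe $(e^0,e^1,e^2,e^3)$. The field, the metric and the stress-energy tensor are then
\begin{eqnarray}
f&=&\sqrt{\mu}\,(\cos\alpha\; e^0\wedge e^1+\sin\alpha\; e^2\wedge e^3)\ ,\label{F}\\
g&=&g_1+g_2\ ,\qquad T\;=\;\mu\,(g_2-g_1)\ .\label{T}
\end{eqnarray}
Here $g_1=-(e^0)^2+(e^1)^2$ is the metric of blade one, spanned by $U,V$, and $g_2=(e^2)^2+(e^3)^2$ is the metric of blade two, spanned by $Z,W$. We split vectors and covectors along the blades as $X=X_1+X_2$, and write $|X_i|=|g(X_i,X_i)|^{1/2}$.

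In Ref.~\onlinecite{E}, Garat builds Euler observers from a boost in blade one, a rotation in blade two, and a last boost
\begin{equation}
\hat U=\cosh\psi\;U+\sinh\psi\;W\ ,\qquad \hat W=\sinh\psi\;U+\cosh\psi\;W\ .\label{boost}
\end{equation}
The three parameters are chosen to make $\hat U$ hypersurface orthogonal. His main result is that the only off-diagonal component of $T$ in the new tetrad is
\begin{equation}
T(\hat U,\hat W)=\mu\sinh 2\psi\ .\label{off}
\end{equation}
This is the Poynting flux seen by the observers. Every future unit timelike vector has the form (\ref{boost}), so the construction places no bound on (\ref{off}). Our aim is to find the best possible bound.

The pointwise question is settled. The flux vanishes exactly for observers in blade one \cite{WCN,VR}, but these observers are generally not hypersurface orthogonal. The relation between the complexion and the integrability of the blades is also known \cite{FS}. Garat later treated perfect fluids without vorticity \cite{PF}. Recently, van den Beld-Serrano \cite{B} constructed, on compact sets, a function optimally aligned with a given timelike vector field by minimizing a functional. Oleinik \cite{O} proved a causal version of Alberti's theorem \cite{Al}: on a coordinate domain, a causal covector field agrees with the differential of a causal $C^1$ function outside a set of small measure. To our knowledge, the least peak value of (\ref{off}) has not been determined, even for Kerr-Newman.

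Our main result is the identity
\begin{equation}
\inf_{t}\ \sup\ |T(\hat U,\hat W)|\;=\;\sup_{\gamma}\ \inf_{\rm along\ \gamma}\ \sqrt{\left(\frac{T(\dot\gamma,\dot\gamma)}{g(\dot\gamma,\dot\gamma)}\right)^{2}-\frac{Q^2}{4}}\ .\label{main}
\end{equation}
On the left, $t$ runs over temporal functions and $\hat U$ is the unit normal to their level sets. On the right, $\gamma$ runs over closed curves whose tangent has a future causal projection on blade one, and only the points where $\dot\gamma$ is spacelike count. Duality between increasing functions and cycles of a cone field goes back to Sullivan \cite{S}; see also Ref.~\onlinecite{BeS}. The obstructions in that theory are currents, or closed curves of strictly wider cones. Here ordinary closed curves suffice, although the relevant cones are not strictly nested.

Section \ref{optimal} gives the hypotheses and the proof of (\ref{main}). Section \ref{local} treats the local problem and section \ref{kerr} the Kerr-Newman geometry. In section \ref{almost} we remove the component outside a set of small volume. The signature is $-+++$. The spacetime $M$ is time oriented, $g$ and $f$ are smooth, and $f$ is non-null everywhere. A $C^1$ function is called temporal if its differential is positive on future causal vectors. We assume that $M$ has a smooth temporal function $\tau$.

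\section{Optimal Euler vector fields}
\label{optimal}

The Euler observers of a temporal function $t$ are $\hat U=-\nabla t/|\nabla t|$. Taking $\psi\ge0$ in (\ref{boost}), we have $\tanh\psi=|dt_2|/|dt_1|$. Fix a smooth weight $w>0$. For an open set $\mathcal O\subset M$ define
\begin{equation}
P[t]=w\sinh2\psi\ ,\qquad P_*(\mathcal O)=\inf_t\ \sup_{\mathcal O}P[t]\ ,
\end{equation}
where $t$ runs over smooth temporal functions on $\mathcal O$. The choice $w=\mu$ gives the component (\ref{off}), and $w=1$ gives its ratio to the proper energy density.

By a \emph{loop} we mean a closed piecewise $C^1$ curve whose tangent $X$ has $X_1$ nonzero and future causal everywhere. Put
\begin{equation}
\sigma(X)=\frac{2\,|X_1|\,|X_2|}{|X_2|^2-|X_1|^2}
\end{equation}
if $X$ is spacelike, and $\sigma(X)=+\infty$ otherwise. Define
\begin{equation}
L(\mathcal O)=\sup_{{\rm loops}\ \gamma\subset\mathcal O}\ \ \inf_{\rm along\ \gamma}\ w\,\sigma(\dot\gamma)\ ,
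\end{equation}
with $L=0$ if there are no loops. By (\ref{T}), for $w=\mu$ this is the right side of (\ref{main}).

\medskip
\emph{The lower bound.} Let $t$ be temporal and let $X$ be tangent to a loop. The reverse Cauchy-Schwarz inequality on blade one and the ordinary one on blade two give
\begin{equation}
dt(X)\ \ge\ |dt_1|\,|X_1|-|dt_2|\,|X_2|\ .\label{CS}
\end{equation}
Since the loop is closed, $dt(X)\le0$ at one of its points. There $X$ is spacelike and
\begin{equation}
\tanh\psi\ge |X_1|/|X_2|\ ,\qquad\mbox{that is,}\qquad P[t]\ge w\,\sigma(X)\ .\label{low}
\end{equation}
Hence $\sup_{\mathcal O}P[t]\ge L(\mathcal O)$.

\medskip
\emph{Auxiliary metrics.} For a constant $c>0$ define
\begin{equation}
G_c=g_1+k_c^2\,g_2\ ,\qquad k_c=\tanh\left(\tfrac12\,{\rm arcsinh}(c/w)\right)\in(0,1)\ .\label{Gc}
\end{equation}
This is a Lorentzian metric, time oriented by $U$. It is a linear combination of $g$ and $T$, as are the disformal metrics of Ref.~\onlinecite{GF}. The function $k_c$ increases strictly with $c$. Directly from (\ref{Gc}):
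\begin{itemize}
\item $t$ is $G_c$-temporal if and only if it is $g$-temporal and $P[t]<c$;
\item $X\neq0$ is future $G_c$-causal if and only if $X_1$ is future causal and $w\,\sigma(X)\ge c$.
\end{itemize}
In particular, $(\mathcal O,G_b)$ has no closed timelike curve when $b>L(\mathcal O)$. We want to deduce that $G_c$ has a temporal function when $c>L(\mathcal O)$. This does not follow from the definition of stable causality, because the cones of all the metrics (\ref{Gc}) touch along the two null directions of blade one.

We use three facts from causality theory. Causal curves are locally Lipschitz, and lengths refer to a complete auxiliary Riemannian metric. The symbols $\ll$ and $\le$ denote the chronological and causal relations.
\begin{itemize}
\item[(F1)] The relation $\ll$ is open. Each of $x\ll y\le z$ and $x\le y\ll z$ implies $x\ll z$. A causal curve from $x$ to $y$ is a null geodesic, up to parametrization, unless $x\ll y$ \cite{MLR}.
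\item[(F2)] Consider causal curves parametrized by length, whose initial points converge and whose lengths tend to $\ell\in(0,\infty]$. A subsequence converges locally uniformly to a nonconstant causal curve, which is future inextendible if $\ell=\infty$. The time-reversed statement also holds \cite{MLC}.
\item[(F3)] If a closed, transitive and antisymmetric relation contains $\ll$, then the spacetime is stably causal \cite{MK}, and so has a smooth temporal function \cite{BS}.
\end{itemize}

Write $\ll_b$ and $\le_b$ for the relations of $(\mathcal O,G_b)$. Call a null curve tangent to blade one \emph{principal}. We have the following alternative.
\begin{itemize}
\item[(A)] If $b<c$ and a $G_c$-causal curve runs from $x$ to $y$, then either $x\ll_b y$, or the curve is principal and $\tau(y)>\tau(x)$.
\end{itemize}
Indeed, the curve is $G_b$-causal. If $x\ll_b y$ fails, (F1) makes its tangent $G_b$-null. Then $0\ge G_c(X,X)=(k_c^2-k_b^2)|X_2|^2$, so $X_2=0$.

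\medskip
\emph{Compact regions.} Let $L(\mathcal O)<b<c$, and let $\mathcal O'$ be open with compact closure $K\subset\mathcal O$. We claim that the $G_c$-causal curves in $K$ have bounded length.

Otherwise (F2) gives a future inextendible $G_c$-causal curve $\gamma:[0,\infty)\to K$, which we parametrize by length. Since $\tau$ is bounded on $K$,
\begin{equation}
\liminf_{j\to\infty}\ [\,\tau(\gamma(j+1))-\tau(\gamma(j))\,]\le0\ .
\end{equation}
By (F2), a subsequence of the arcs $\gamma|_{[j,j+1]}$ converges to a $G_c$-causal curve from some $x$ to some $y$ with $\tau(y)\le\tau(x)$. By (A), $x\ll_b y$. For large integers $j<j'$ in the subsequence, openness gives
\begin{equation}
\gamma(j')\ll_b\gamma(j+1)\le_b\gamma(j')\ .
\end{equation}
This yields a closed $G_b$-timelike curve, a contradiction.

Now relate $x,y\in\mathcal O'$ if they are equal or if a $G_c$-causal curve in $K$ runs from $x$ to $y$. The relation is transitive. It is closed by (F2) and the length bound. It is antisymmetric, because a closed curve traversed repeatedly would violate that bound. By (F3), $\mathcal O'$ has a smooth temporal function with $P[t]<c$.

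\medskip
\emph{Noncompact regions.} A \emph{principal null line} of $\mathcal O$ is a principal curve that is inextendible and achronal in $(\mathcal O,g)$. Suppose that there is none. This is so, for example, if no inextendible principal curve is a geodesic. We adapt the argument used by Minguzzi \cite{ML} for spacetimes with no null lines at all.

Fix $c>L(\mathcal O)$. Let $R$ be the intersection, over $b<c$, of the closures of the relations $\le_b$. It is closed and contains $\ll_c$. We show that it is transitive and antisymmetric.

Take any $b,b'$ with $L(\mathcal O)<b<b'<c$. By (A) and our hypothesis, every inextendible $G_{b'}$-causal curve has a point $x$ and a later point $y$ with $x\ll_b y$. Call such a pair a \emph{shortcut}. By (F1), $x$ can be moved backward and $y$ forward along the curve.

Let $(p_1,p_2)$ and $(p_2,p_3)$ belong to $R$, with $p_1\ne p_2$ and $p_2\ne p_3$. Choose $G_{b'}$-causal curves $\lambda_n$ and $\nu_n$ whose endpoints tend to these two pairs respectively. By (F2), after passing to subsequences, each sequence is of one of two kinds. A \emph{short} sequence converges to a causal curve joining the limit endpoints. A \emph{long} sequence has lengths tending to infinity; its initial part converges to a future inextendible curve and its final part to a past inextendible one.

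If $\lambda_n$ is short, every $p\ll_b p_1$ satisfies $p\ll_b p_2$, and so precedes all of $\nu_n$ for large $n$. Letting $p\to p_1$ shows that $(p_1,p_3)$ is in the closure of $\le_b$. The case of short $\nu_n$ is symmetric. If both are long, their limits at $p_2$ join into an inextendible curve. A shortcut across $p_2$ and the openness of $\ll_b$ connect $\lambda_n$ to $\nu_n$ for large $n$, with the same conclusion. Since $b$ can be taken arbitrarily close to $c$, the relation $R$ is transitive.

For antisymmetry, suppose also that $p_3=p_1$. There are three cases.
\begin{itemize}
\item Both sequences are short. Their limits form a closed $G_{b'}$-causal curve, so $p_1\ll_b p_1$ by (A).
\item Exactly one is short, say $\lambda_n$. The final limit of $\nu_n$, the limit of $\lambda_n$ and the initial limit of $\nu_n$ form an inextendible curve. A shortcut connects a late point of $\nu_n$ to an early point of $\nu_n$ for large $n$.
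\item Both are long. A shortcut across $p_2$ connects a late point of $\lambda_n$ to an early point of $\nu_n$. Another, across $p_1$, connects a late point of $\nu_n$ to an early point of $\lambda_n$.
\end{itemize}
Here early and late mean within bounded length of the initial and final endpoint. On a long sequence the early points therefore precede the late ones for large $n$. Each case produces a closed $G_b$-timelike curve, which is impossible. By (F3), all of $\mathcal O$ has a smooth temporal function with $P[t]<c$.

\medskip
\emph{Cauchy slabs.} Suppose that the level sets of $\tau$ are compact Cauchy surfaces, and let $S=\tau^{-1}[0,1]$ be the slab between two of them. We look for temporal functions on $S$ that equal $\tau$ on $\partial S$. They have the same normal as $\tau$ on $\partial S$, so their peak value is at least
\begin{equation}
c_0=\max\left\{L({\rm int}\,S),\ \max_{\partial S}P[\tau]\right\}.\label{c0}
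\end{equation}

Let $c_0<b<c$. Choose a small $\delta>0$ with $P[\tau]<b$ on the collars $|\tau|\le\delta$ and $|\tau-1|\le\delta$, and put $\mathcal O=\tau^{-1}(-\delta,1+\delta)$. Inside the collars $\tau$ increases strictly along $G_b$-causal curves. A closed $G_b$-causal curve in $\mathcal O$ cannot have its minimum or maximum of $\tau$ there, so it would lie in ${\rm int}\,S$. This is excluded by $b>c_0$. Hence $L(\mathcal O)\le b$, and the compact case gives a $G_c$-temporal function $s$ near $S$. We normalize it so that $0<s<1$ on $S$.

Choose smooth nondecreasing functions $\chi_0,\chi_1,F$ of $\tau\in[0,1]$, each rising from $0$ to $1$. Require $\chi_0=1$ for $\tau\ge\delta/2$ and $\chi_1=0$ for $\tau\le1-\delta/2$. Require $F'>0$ on $[0,\delta/2]\cup[1-\delta/2,1]$ and $F'=0$ on $[\delta,1-\delta]$. Set
\begin{eqnarray}
2t&=&\chi_0\,s+\chi_1\,(1-s)+F\ ,\\
2\,dt&=&(\chi_0-\chi_1)\,ds+\left[\,s\chi_0'+(1-s)\chi_1'+F'\,\right]d\tau\ .
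\end{eqnarray}
The two coefficients are nonnegative and never vanish together, and the second is supported in the collars. So $t$ is $G_c$-temporal and equals $\tau$ on $\partial S$. It increases from $0$ to $1$ along every causal curve crossing $S$, so its level sets are Cauchy surfaces. We have proved the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $\mathcal O\subset M$ be open.}
\begin{itemize}
\item[(a)] \emph{Every $C^1$ temporal function on $\mathcal O$ has $\sup P[t]\ge L(\mathcal O)$.}
\item[(b)] \emph{The supremum of $P_*(\mathcal O')$, over open sets $\mathcal O'$ with compact closure in $\mathcal O$, equals $L(\mathcal O)$.}
\item[(c)] \emph{If $\mathcal O$ has no principal null line, then $P_*(\mathcal O)=L(\mathcal O)$.}
\item[(d)] \emph{On a compact Cauchy slab, the infimum of $\max P[t]$ over smooth Cauchy foliations with the given end slices equals (\ref{c0}).}
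\end{itemize}

The proof uses no field equation. In that generality the hypothesis of (c) cannot be dropped. Take Minkowski space with coordinates $(x^0,x^1,y^2,y^3)$, a uniform electric test field along $x^1$, and $w=1$. Identify points that differ by $(5,0,6,0)$, so that $x^0-5y^2/6$ is a temporal function. Delete the images of $\{x^0=0,\,x^1\ge0\}$ and $\{x^0=1,\,x^1\le1\}$. No loop can pass both barriers, so $L=0$. On the other hand, the null lines $x^1=x^0\mp\delta$ with $\delta\to0$ show that every temporal function satisfies $t(-\frac12,-\frac12)\le t(\frac12,\frac12)\le t(\frac32,\frac32)$ at $y=0$. The segment with displacement $(3,-2,6,0)$ leads from the last point back to the first. By (\ref{CS}), $\tanh\psi\ge\sqrt5/6$ somewhere on it, so $P_*>0$.

\section{Local obstructions}
\label{local}

We now use the source-free Maxwell equations. Put $\Omega_1=e^0\wedge e^1$ and $\Omega_2=e^2\wedge e^3$. By (\ref{F}), $f+i\ast f=\sqrt\mu\,e^{-i\alpha}(\Omega_1+i\Omega_2)$. This form is closed. Differentiating, dividing by $\sqrt\mu\,e^{-i\alpha}$ and taking the real part, we get
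\begin{equation}
d\Omega_1+\tfrac12\,d\ln\mu\wedge\Omega_1+d\alpha\wedge\Omega_2=0\ .
\end{equation}
Evaluate this on $(X,Z,W)$ with $X$ in blade one. Since $d\Omega_1(X,Z,W)=-\Omega_1([Z,W],X)$, we obtain a form of the Maxwell-Rainich relation \cite{FS},
\begin{equation}
\omega=\Omega_1(J,\cdot\,)\ ,\qquad\mbox{where}\quad \omega=(d\alpha)_1\ ,\quad J=[Z,W]_1\ .\label{omega}
\end{equation}
Thus $g(J,J)=-g(\omega,\omega)$. Where $\omega\neq0$, its kernel is spanned by $Z$, $W$ and $Y=[Z,W]$.

\medskip
\emph{Small balls.} Take coordinates $(x^a,y^i)$, with $a=0,1$ and $i=2,3$, centered at $p$ and with coordinate frame $(U,V,Z,W)$ at $p$. Let $B_r$ be the coordinate ball of radius $r$. Blade two is the common kernel of two forms
\begin{equation}
dx^a+(A^a_{ib}\,x^b+C^a_{ij}\,y^j)\,dy^i+O(r^2)\ .
\end{equation}
Use $x^a+A^a_{ib}x^by^i+\frac12C^a_{ij}y^iy^j$ as new coordinates $x^a$, and multiply the pair of forms by the matrix $\delta^a_b+A^a_{ib}y^i$. This changes the ball by $O(r^2)$ and removes $A$ and the symmetric part of $C$. The resulting forms are
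\begin{equation}
\zeta^a=dx^a-\tfrac12J^a(p)\,(y^2dy^3-y^3dy^2)+O(r^2)\ ,\label{zeta}
\end{equation}
where the coefficient is fixed by $d\zeta^a(Z,W)=-\zeta^a([Z,W])$.

Let $n$ be a unit timelike covector of blade one at $p$ with $n(U)>0$, and take $t=n_ax^a$. By (\ref{zeta}), $|dt_1|=1+O(r)$ and $|dt_2|\le\frac12|n(J)|\,r+O(r^2)$. Therefore
\begin{equation}
P_*(B_r)\le w(p)\,|n(J)|\,r+O(r^2)\ .
\end{equation}
The infimum of $|n(J)|$ over $n$ is $|J|$ if $J$ is timelike, and zero otherwise.

If $J$ is timelike, consider the circle $x=0$, $|y|=s$. Its tangent of unit coordinate length has $\zeta^a(X)=\mp\frac12J^as+O(s^2)$ and $|X_2|=1+O(s)$. With the appropriate orientation it is a loop with $\sigma=|J|s+O(s^2)$. Taking $s=r-O(r^2)$ in (\ref{low}) gives the matching lower bound. In all cases,
\begin{equation}
\lim_{r\to0}\frac{P_*(B_r)}{r}=w\,\sqrt{\max\{0,\,g(\omega,\omega)\}}\ \Big|_p\ .\label{ball}
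\end{equation}

\medskip
\emph{Exact vanishing.} Let $t$ be temporal and of class $W^{2,1}_{\rm loc}$, which includes $C^{1,1}$. The functions $Zt$ and $Wt$ vanish on the set $N=\{\psi=0\}$. The gradient of a $W^{1,1}$ function vanishes almost everywhere on its zero set \cite{EG}. Hence $Yt=0$ almost everywhere on $N$. Applying the same fact to $Yt$ gives $[Z,Y]t=[W,Y]t=0$ almost everywhere on $N$. At such a point with $\omega\ne0$, the kernels of $\omega$ and $dt$ coincide and contain these brackets. Thus
\begin{equation}
\omega\wedge dt=0\quad\mbox{and}\quad\omega\wedge d\omega=0\qquad\mbox{almost everywhere on }N\ .\label{rigid}
\end{equation}

Conversely, if $\omega$ is timelike and $\omega\wedge d\omega=0$ near $p$, the Frobenius theorem gives a smooth temporal $t$ with $dt$ proportional to $\omega$. If $\omega=0$ near $p$, blade two is integrable by (\ref{omega}), and we can take $t$ constant on its leaves with $dt=e^0$ at $p$. In both cases $\psi=0$ near $p$.

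\medskip
\emph{Approximate vanishing.} Suppose that $\omega\ne0$ on $\mathcal O$ and $P_*(\mathcal O)=0$. By (\ref{ball}), $\omega$ is causal. Assume that $\omega\wedge d\omega\neq0$ at some $p\in\mathcal O$. Then $Z$, $W$ and their brackets span the tangent spaces near $p$. By the Chow-Rashevskii theorem \cite{Mo}, a finite chain of flow lines of $\pm Z,\pm W$ in $\mathcal O$ leads from $p$ into its own chronological past. Add $\delta U$ to each of these fields. For small $\delta>0$ the chain still ends in that past, and we close it with a timelike curve. The result is a loop with $\inf\sigma>0$, contradicting Theorem 1(a).

Conversely, let $\omega\neq0$ be causal with $\omega\wedge d\omega=0$. Locally $\omega$ is proportional to some $du$ with $du(U)>0$. Take $t=u+\delta\tau$. Then $|dt_2|=\delta|d\tau_2|$ and $|dt_1|^2\ge-2\delta\,g(du,d\tau)$, where $g(du,d\tau)<0$. So $\tanh\psi=O(\sqrt\delta)$ on a compact neighborhood. We collect these results.

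\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\omega$ be the projection of $d\alpha$ on blade one. The optimum on small balls obeys (\ref{ball}), and every temporal function in $W^{2,1}_{\rm loc}$ obeys (\ref{rigid}). If $\omega=0$ near $p$, there are smooth Euler observers near $p$ with $\psi=0$. If $\omega(p)\ne0$, then $P_*$ vanishes on some neighborhood of $p$ if and only if $\omega$ is causal and $\omega\wedge d\omega=0$ near $p$. In that case a smooth foliation attains the value zero near $p$ if and only if $\omega(p)$ is timelike, and the foliation is unique.}

\section{Kerr-Newman geometry}
\label{kerr}

Consider the exterior $r>r_+$ of a black hole with mass $m$, rotation parameter $a>0$ and charge $q\neq0$, where $a^2+q^2<m^2$. Use Boyer-Lindquist coordinates $(\tau,r,\vartheta,\varphi)$, with $\Delta=r^2-2mr+a^2+q^2$ and $\rho^2=r^2+a^2\cos^2\vartheta$. Then $\mu=q^2/\rho^4$, and Carter's coframe is adapted to the blades \cite{WCN,VR}:
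\begin{eqnarray}
e^0&=&\frac{\sqrt\Delta}{\rho}\,(d\tau-a\sin^2\vartheta\,d\varphi)\ ,\qquad e^1=\frac{\rho}{\sqrt\Delta}\,dr\ ,\\
e^2&=&\rho\,d\vartheta\ ,\qquad e^3=\frac{\sin\vartheta}{\rho}\left((r^2+a^2)\,d\varphi-a\,d\tau\right).
\end{eqnarray}
Solving for $d\tau$ gives the boost parameter of the Boyer-Lindquist foliation,
\begin{equation}
d\tau=\frac{r^2+a^2}{\rho\sqrt\Delta}\,e^0+\frac{a\sin\vartheta}{\rho}\,e^3\ ,\qquad
\tanh\psi_{\rm BL}=\frac{a\sqrt\Delta\,\sin\vartheta}{r^2+a^2}\ .\label{BL}
\end{equation}

The axial circles, with tangent $X=-\partial_\varphi$, have
\begin{equation}
e^0(X)=\frac{a\sqrt\Delta\,\sin^2\vartheta}{\rho}\ ,\qquad e^3(X)=-\frac{(r^2+a^2)\sin\vartheta}{\rho}\ ,
\end{equation}
and $e^1(X)=e^2(X)=0$. They are therefore loops with $|X_1|/|X_2|=\tanh\psi_{\rm BL}$. By (\ref{low}), every temporal function has $\psi\ge\psi_{\rm BL}$ somewhere on each circle. No symmetry of the function is assumed.

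Suppose that $\psi\le\psi_{\rm BL}$ on an entire circle. Then (\ref{CS}) gives $dt(X)\ge0$, while the integral of $dt(X)$ is zero. So $\psi=\psi_{\rm BL}$ and equality holds in (\ref{CS}). This forces $dt_1$ and $dt_2$ to be positive multiples of $e^0$ and $e^3$ in the ratio (\ref{BL}). Hence $dt$ is proportional to $d\tau$ on that circle.

It remains to maximize. At fixed $r$, both $\mu$ and $\psi_{\rm BL}$ are largest only at the equator. The critical points of $\Delta/(r^2+a^2)^2$ solve
\begin{equation}
r^3-3mr^2+(a^2+2q^2)\,r+ma^2=0\ .\label{cubic}
\end{equation}
The cubic is positive at $0$ and negative at $r_+$, so it has exactly one root $r_0>r_+$. This root is also the radius of the polar spherical photon orbits.

Finally, $de^0(Z,W)=-2a\sqrt\Delta\cos\vartheta/\rho^3$ and $de^1(Z,W)=0$. Off the equator $J$ is timelike and $\omega$ is spacelike, so the first condition in (\ref{rigid}) cannot hold there. We obtain the following.

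\medskip
\noindent\textbf{Theorem 3.} \emph{Among all $C^1$ temporal functions on the Kerr-Newman exterior,}
\begin{eqnarray}
\min_t\ \sup\ \tanh\psi&=&\frac{a\sqrt{\Delta(r_0)}}{r_0^2+a^2}\ ,\label{KN1}\\
\min_t\ \sup\ |T(\hat U,\hat W)|&=&\max_{r>r_+}\ \frac{2aq^2\,(r^2+a^2)\sqrt\Delta}{r^4\left[(r^2+a^2)^2-a^2\Delta\right]}\ .\label{KN2}
\end{eqnarray}
\emph{The Boyer-Lindquist foliation attains both minima, and it is the only foliation with $\psi\le\psi_{\rm BL}$ everywhere. For every temporal function in $W^{2,1}_{\rm loc}$, the component (\ref{off}) is nonzero almost everywhere.}

\section{Almost diagonal tetrads}
\label{almost}

Just below $C^{1,1}$, the obstruction (\ref{rigid}) disappears. We combine two known devices. One is a Cantor-set version of Alberti's construction with H\"older control, as in Refs.~\onlinecite{Ba} and \onlinecite{AMM}. The other is an oscillation that spends a reserve of causality, as in Oleinik's $C^1$ theorem \cite{O}. What we add is a global Cauchy foliation of sharp regularity that respects the bounds found above. In the estimates of this section, norms are Euclidean coordinate norms.

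\medskip
\emph{Correcting a small error.} Let $E$ be a smooth one-form on a closed coordinate cube, with $|E|\le\kappa$ on an open set $H$ in its interior. Let $0<\delta<1$. We construct a function $u$, compactly supported in $H$, uniformly as small as we wish and of class $C^{1,\beta}$ for all $\beta<1$, such that
\begin{equation}
|du|\le C_0\,\kappa/\delta\ ,\qquad du=E\ \mbox{ on all but a fraction $2\delta$ of }H\ .\label{corr}
\end{equation}
Here $C_0$ is an absolute constant.

Fill all but a fraction $\delta$ of $H$ with finitely many disjoint closed cubes of side $\ell_0$, where $\ell_0\,{\rm Lip}(E)\le\kappa$. These form generation zero. Put $\delta_j=\delta/(8(j+1)^2)$. Each cube $D$ of generation $j$, with side $\ell_j$ and center $z_D$, contains a concentric cube $D'$ of side $(1-\delta_j)\ell_j$. Dividing each $D'$ into sixteen equal cubes gives generation $j+1$.

Let $\chi_D$ equal one on $D'$ and have support in the interior of $D$, with derivatives of order $i\le2$ bounded by $C(\delta_j\ell_j)^{-i}$. Let $a_D$ be $E(z_D)$ minus the value of $E$ at the center of the parent cube, with nothing subtracted when $j=0$. Then $|a_D|\le3\kappa\,\ell_j/\ell_0$. Summing over generation $j$, set $u_j=\sum_D\chi_D\;a_D\cdot(x-z_D)$. The supports are disjoint and $\ell_j\le2^{-j}\ell_0$, so
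\begin{equation}
|u_j|\le C\kappa\,\ell_0\,4^{-j}\ ,\qquad |\partial u_j|\le \frac{C\kappa\,2^{-j}}{\delta_j}\ ,\qquad |\partial^2u_j|\le\frac{C\kappa}{\ell_0\,\delta_j^{2}}\ .
\end{equation}

The $\beta$-H\"older seminorm of $\partial u_j$ is at most $(2\sup|\partial u_j|)^{1-\beta}(\sup|\partial^2u_j|)^\beta$, which is summable for $\beta<1$. Thus $u=\sum u_j$ has the required regularity and gradient bound, and it is small when $\ell_0$ is small. At points that belong to every generation the sum of the $du_j$ telescopes to $E$. These points fill a fraction $\prod(1-\delta_j)^4\ge1-\delta$ of the initial cubes. This proves (\ref{corr}).

\medskip
\emph{Making the error small.} Assume that $P[\tau]<c$ almost everywhere. Let $\mathcal C_x$ be the open convex cone of covectors at $x$ that are positive on future $G_c$-causal vectors. Take a closed coordinate cube inside $\{P[\tau]<c\}$. For a small constant $\lambda>0$, both $\theta=\lambda\,d\tau_1$ and $\eta=d\tau-\theta$ lie in $\mathcal C_x$ throughout the cube. By compactness, so do the closed balls of some fixed radius $d>0$ around them.

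Given $\delta$, choose $\kappa>0$ with $(1+C_0/\delta)\kappa\le d$. Subdivide the cube until, on each piece, $|\eta-\eta_0|\le\kappa/2$ for a constant covector $\eta_0$. Then $\eta_0\in\mathcal C_x$ on that piece.

Let $h$ be smooth and of period one, with $h'\ge-1$ everywhere and $h'=-1$ on an interval of length $1-\delta$. Let $0\le\chi\le1$ be a smooth cutoff supported inside the piece, equal to one on a subcube that fills a fraction $1-\delta$ of it. Define
\begin{eqnarray}
\tilde t&=&\tau+\Lambda^{-1}\chi\;h(\Lambda\,\eta_0\cdot x)\ ,\\
d\tilde t&=&\theta+(1+\chi h')\,\eta_0+\left[\,\eta-\eta_0+\Lambda^{-1}h\,d\chi\,\right].
\end{eqnarray}
For large $\Lambda$ the bracket has norm at most $\kappa$. Since $1+\chi h'\ge0$, we get $d\tilde t\in\mathcal C_x$.

Let $H$ be the interior of the set where $\chi=1$ and $h'=-1$. For large $\Lambda$ it fills at least a fraction $1-3\delta$ of the piece. On $H$ the form $E=\theta-d\tilde t$ has norm at most $\kappa$. Apply (\ref{corr}) and set $t=\tilde t+u$. On $H$ we have $|dt-\theta|\le d$, so $dt\in\mathcal C_x$ on the whole piece. Outside a fraction $5\delta$ of the piece, $dt=\theta$ lies in blade one and $\psi=0$. Moreover, $t=\tau$ near the boundary of the piece, and $|t-\tau|$ is as small as we wish.

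\medskip
\emph{The global foliation.} Divide $M$, up to a null set, into a locally finite sequence of disjoint relatively compact open sets, indexed by $j\ge1$. In the $j$th set choose finitely many disjoint closed coordinate cubes inside $\{P[\tau]<c\}$ that leave out a volume less than $2^{-j-1}\varepsilon$. Perform the construction in each cube, choosing $\delta$ so that the additional volume lost in all cubes together is less than $\varepsilon/2$. Keep $t=\tau$ elsewhere. Local finiteness preserves the regularity.

If $\tau$ is a Cauchy temporal function, meaning that it takes every real value on each inextendible causal curve, then so is any temporal $t$ with $|t-\tau|<\varepsilon$. We arrive at the last result.

\medskip
\noindent\textbf{Theorem 4.} \emph{Let $\tau$ be a smooth temporal function with $P[\tau]<c$ almost everywhere, and let $\varepsilon>0$. There is a temporal function $t$, locally of class $C^{1,\beta}$ for every $\beta<1$, such that $|t-\tau|<\varepsilon$ and $P[t]\le c$ everywhere, and $T$ is diagonal in the Euler tetrad of $t$ outside a set of volume less than $\varepsilon$. If $\tau$ is Cauchy, so is $t$.}

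\medskip
Any $\tau$ meets the hypothesis with $c=1$ and the smooth weight $w=1/\cosh2\psi$, where $\psi$ is its own boost parameter. Every globally hyperbolic spacetime has a smooth Cauchy temporal function \cite{BS}, so the theorem applies to all of them. In the Kerr-Newman exterior we can take Boyer-Lindquist time, $w=\mu$, and $c$ equal to (\ref{KN2}). The resulting Cauchy foliation has the least possible peak flux, and no flux at all outside a volume $\varepsilon$. The last assertion of Theorem 3 shows that $\beta=1$ is impossible.

\section{Conclusions}
\label{conclusions}

The tetrads of Ref.~\onlinecite{E} leave one off-diagonal component of undetermined size. We have found its optimal size. Each loop forces a minimum flux on every foliation, and in the settings of Theorem 1 the loops, together with any prescribed end slices, are the only obstruction. On a small ball of radius $r$ the unavoidable flux is $-\frac{Q}{2}\,|\omega|\,r+o(r)$ when the projected complexion gradient $\omega$ is spacelike, and $o(r)$ otherwise.

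For smooth foliations the count of one off-diagonal component cannot be lowered in general, since in Kerr-Newman that component survives almost everywhere. For $C^{1,\beta}$ foliations the count drops to zero outside an arbitrarily small volume. These foliations generally lack locally integrable second derivatives, so the smooth foliations of Theorems 1 to 3 are the ones suited to Cauchy evolution.

All our results concern the slicing of a given spacetime. We have not shown that the infimum in Theorem 1 is always attained. It also remains open whether a nearly optimal foliation can be generated by a gauge condition during a well-posed evolution.

\end{document}
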